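\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\bf #1}\ }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Growth and poles of the shifted convolution L-function]{Growth and poles of the shifted convolution L-function for Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_1(n),C_2(n)$ be the Fourier coefficients of Hecke--Maass cusp forms $\Phi_1,\Phi_2$ for ${\rm SL}(2,\mathbb Z)$, and let
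$$L_h(s)=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-s/2}.$$
For $\frac12<\sigma=\Re(s)\le1$ we prove
$$L_h(s)\ll\big(|s|^{4/3}+|hs|^{2/3}+h\big)^{1-\sigma+\ep},$$
with $\frac87$ in place of $\frac43$ if $\Phi_1=\Phi_2$. Next to the critical line this lowers the growth exponent $1$ of Goldfeld, Hinkle and Hoffstein to $\frac23$, respectively $\frac47$. For $0<\sigma<\frac12$ we write $L_h(s)$ as an explicit quotient of L-functions plus a holomorphic remainder, which for fixed $h$ is $O(|s|^{4\sigma/3+\ep}+|s|^{(1-\sigma)/2+\ep})$. If the forms have the same parity, the quotient has infinitely many poles, and it gives the exact order of $L_h(s)$ in $h$ for $\sigma<\frac5{16}$. We also prove bounds of Lindel\"of strength on average.
\end{abstract}

\maketitle

\section{\large\bf Introduction}

The correlation between the Fourier coefficients $c_f(n)$ and $c_g(n+h)$ of two cusp forms is encoded in a Dirichlet series, the shifted convolution L-function. For holomorphic forms, Selberg \cite{Se} continued such a series by means of Poincar\'e series, and Good \cite{Go} showed that it grows polynomially on vertical lines. Goldfeld \cite{G} found that inserting a hypergeometric weight produces a functional equation, in which the Rankin--Selberg L-function appears as an inhomogeneous term. Hoffstein and Hulse \cite{HH} continued the series with the weight $n^{-s}$.

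For Maass forms, weighted or approximate versions were studied by Jutila \cite{J1}, Sarnak \cite{Sa}, and Lau, Liu and Ye \cite{LLY}. Blomer and Harcos \cite{BH} gave an exact spectral decomposition of a weighted series, with growth $|s|^{22}$ for $\Re(s)>\frac12$; see also \cite{BJN2}. The unweighted series is the subject of the work of Goldfeld, Hinkle and Hoffstein \cite{GHH}, whose main theorem we improve here. Throughout,
$$s=\sigma+it,\qquad T=2+|t|,$$
and $h$ is a positive integer.

\begin{definition}{\bf (The forms $\Phi_1,\Phi_2$)}
Fix Hecke--Maass cusp forms
$$\Phi_j(z)=\sum_{n\ne0}C_j(n)\sqrt y\,K_{i\fr_j}(2\pi|n|y)e^{2\pi inx}\qquad(j=1,2)$$
for ${\rm SL}(2,\mathbb Z)$, with $\fr_j>0$ and $C_j(1)=1$. Put $\delta=1$ if they have the same parity and $\delta=0$ otherwise. Write $L(s,\Phi_1\times\Phi_2)=\zeta(2s)\sum_{n\ge1}C_1(n)C_2(n)n^{-s}$.
\end{definition}

\begin{definition}{\bf (The functions $L_h$ and $E_h$)}
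With $\sigma_z(h)=\sum_{d\mid h}d^z$, let
\begin{align*}
L_h(s)&=\sum_{n\ne0,-h}C_1(n)C_2(n+h)\,|n(n+h)|^{-s/2}\qquad(\sigma>1),\\
E_h(s)&=2\delta\,\pi^{\frac32-2s}\,\sigma_{1-2s}(h)\,\frac{\Gamma(s-\frac12)}{\Gamma(1-s)}\cdot\frac{L(s,\Phi_1\times\Phi_2)}{\zeta(2s)\zeta(2-2s)}.
\end{align*}
\end{definition}

\begin{definition}{\bf (The constants $\beta$ and $\theta$)}
Let $\beta=\frac23$ if $\Phi_1\ne\Phi_2$ and $\beta=\frac47$ if $\Phi_1=\Phi_2$. Let $\theta=\frac7{64}$ be the Kim--Sarnak exponent {\rm\cite{KS}}.
\end{definition}

Let $\phi_k$ be an orthonormal basis of Hecke--Maass cusp forms, with Laplace eigenvalues $\frac14+r_k^2$ and Fourier coefficients $c_k(n)$. The main theorem of \cite{GHH} continues $L_h$ to $\sigma>0$ and states, away from the poles, the bounds
\begin{equation}\label{old}
L_h(s)\ll(hT)^\ep\begin{cases}(h^{2\theta}T^2)^{1-\sigma}+(hT)^{1-\sigma},&\frac12\le\sigma\le1,\\
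h^{\frac12+\theta-\sigma}T^{\frac32-\sigma}+(hT)^{1-\sigma},&\ep<\sigma\le\frac12.\end{cases}
\end{equation}
We know of no earlier bound with an exponent of $T$ below $1$ next to the critical line. Our main result is the following.

\begin{theorem}\label{main}{\bf (Poles and bounds for $L_h(s)$)}
The function $L_h(s)$ is meromorphic for $\sigma>0$. Its only poles with $\sigma\ge\frac12$ are possible simple poles at $\frac12\pm ir_k$, with residues given by \eqref{res}. The difference $L_h(s)-E_h(s)$ is holomorphic for $0<\sigma<\frac12$. Uniformly in $h$ and $t$,
\begin{align}
L_h(s)&\ll(hT)^\ep\big(T^{2\beta}+(hT)^{2/3}+h\big)^{1-\sigma}&&(\tfrac12+\ep\le\sigma\le1),\label{right}\\
L_h(s)-E_h(s)&\ll(hT)^\ep\big(h^{1-2\sigma}T^{2\beta\sigma}+(h\sqrt T)^{1-\sigma}\big)&&(\ep\le\sigma\le\tfrac12-\ep).\label{left}
\end{align}
\end{theorem}

\begin{remark}
For fixed $h$, the exponent $2(1-\sigma)$ in \eqref{old} becomes $2\beta(1-\sigma)$, and $\frac32-\sigma$ becomes $\max(2\beta\sigma,\frac{1-\sigma}2)$. The constant $\theta$ no longer appears. Since $r_{k+1}-r_k\to0$ by Weyl's law, for large $|t|$ keeping a fixed distance from the points $\frac12\pm ir_k$ amounts to keeping a fixed distance from the critical line. By bilinearity, the theorem with $\beta=\frac23$ extends to Maass cusp forms that are not Hecke eigenforms.
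\end{remark}

It is asserted in \cite{GHH} that $L_h$ has no poles in $0<\sigma<\frac12$. This needs correction. The term $E_h$, which arises when the continuous spectrum is continued across the critical line, is missing there, and its poles do not all cancel.

\begin{theorem}\label{poles}{\bf (Poles to the left of the critical line)}
Suppose $\delta=1$. For every $h$, the number of poles of $L_h(s)$ with $0<\sigma<\frac12$ and $|t|\le U$, counted with multiplicity, is at least
$$\frac{2\log2}{\pi}\,U+O(\log U).$$
All of them are zeros of $\zeta(2s)$.
\end{theorem}

Put $L_h^*=L_h$ for $\sigma>\frac12$ and $L_h^*=L_h-E_h$ for $\sigma<\frac12$. When $s$ is fixed, the factor $h^{1-\sigma}$ in the above bounds can be reduced, and in part of the strip we find the true order.

\begin{theorem}\label{shift}{\bf (The shift aspect)}
Fix $s$ with $0<\sigma\le1$ and $\sigma\ne\frac12$. Then
$$L_h^*(s)\ll_s h^{\frac12+\theta-\frac34\sigma+\ep}.$$
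If $\delta=1$, $0<\sigma<\frac5{16}$, and $s$ is neither a zero nor a pole of $L(s,\Phi_1\times\Phi_2)/\zeta(2s)$, then $L_h(s)\sim E_h(s)$ and $|L_h(s)|=h^{1-2\sigma+o(1)}$ as $h\to\infty$.
\end{theorem}

Square-root cancellation in the formulas of this paper would give the following analogue of the Lindel\"of hypothesis:
\begin{equation}\label{lind}
L_h^*(s)\ll_hT^\ep\big(1+T^{\frac14-\frac\sigma2}\big),\qquad\quad L_h(s)\ll h^{\frac12-\sigma}(hT)^\ep\quad(\tfrac12<\sigma<1).
\end{equation}
We do not prove these bounds pointwise. Even the Lindel\"of hypothesis for triple product L-functions, inserted into our argument, gives only $\beta=\frac12$. On average we can do more.

\begin{theorem}\label{mean}{\bf (Mean square bounds)}
Let $U\ge2$.

{\rm(i)} For fixed $h$ and fixed $0<\sigma<1$ with $\sigma\ne\frac12$,
$$\frac1U\int_U^{2U}|L_h^*(\sigma+it)|^2\,dt\ll U^\ep\big(1+U^{\frac12-\sigma}+U^{1-|4\sigma-2|}\big).$$

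{\rm(ii)} For fixed $\frac12<\sigma<1$,
$$\frac1{U^2}\sum_{U<h\le2U}\int_U^{2U}|L_h(\sigma+it)|^2\,dt\ll U^{1-2\sigma+\ep}.$$
\end{theorem}

Thus the first bound in \eqref{lind} holds in mean square for $\sigma\le\frac3{10}$ and for $\sigma\ge\frac34$. The second holds throughout its range for almost all pairs $(h,t)\in[U,2U]^2$.

Finally we apply our formulas to the smoothed sums of \cite{GHH}, where the smoothing exponent must exceed $\frac32$ and the term $\mathcal E_h$ below is absent.

\begin{theorem}\label{smooth}{\bf (Smoothed shifted convolution sums)}
Fix $\kappa>\frac12$. For $X\ge1$,
$$\sum_{0<|n(n+h)|<X^2}\frac{C_1(n)C_2(n+h)}{\Gamma(\kappa+1)}\Big(\log\tfrac{X}{\sqrt{|n(n+h)|}}\Big)^\kappa=\sum_{\rho}\frac{X^\rho}{\rho^{\kappa+1}}\operatorname*{Res}_{s=\rho}L_h(s)+\mathcal E_h(X)+O(hX^\ep),$$
where $\rho$ runs over the poles on the critical line and
$$\mathcal E_h(X)=\frac1{2\pi i}\int_{(\frac12)}E_h(s)\frac{X^s}{s^{\kappa+1}}\,ds.$$
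The sum and integral converge absolutely and are $O(h^{\theta+\ep}X^{1/2})$. For fixed $h$ we have $\mathcal E_h(X)=o(X^{1/2})$, and $\mathcal E_h(X)=\Omega(X^{1/4-\ep})$ if $\delta=1$.
\end{theorem}

\section{\large\bf Basic notation}

Implied constants may depend on $\Phi_1,\Phi_2,\ep$ and on quantities declared fixed. The value of $\ep$ may change from line to line. Put $\nu=s-\frac12$ and
$$\mathcal G(s)=\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm i\fr_1\pm i\fr_2}2\Big),\qquad g(s)=\frac{8\sqrt\pi\,\Gamma(s)\Gamma(s+\frac12)}{\mathcal G(s)}.$$
The function $g$ is holomorphic and nonzero for $\sigma>0$. By Stirling's formula, $|g(s)|\asymp T^{3/2}$ for $\ep\le\sigma\le2$. We use the classical Mellin transforms
\begin{align}
\int_0^\infty K_{i\fr_1}(y)K_{i\fr_2}(y)y^{s-1}\,dy&=\frac{2^{s-3}\mathcal G(s)}{\Gamma(s)}&&(\sigma>0),\label{KK}\\
\int_0^\infty e^{-2y}I_\nu(2y)y^{-w-1}\,dy&=\frac{4^w\Gamma(\nu-w)\Gamma(\frac12+w)}{\sqrt\pi\,\Gamma(\nu+w+1)}&&(-\tfrac12<\Re w<\Re\nu).\label{MI}
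\end{align}

For $n\ne0,-h$ write
$$a(n)=C_1(n)C_2(n+h),\qquad\ell_n=\sqrt{|n(n+h)|},\qquad\xi_n=1+\frac{2n}h.$$
Then $|\xi_n^2-1|^{1/2}=2\ell_n/h$. If $N=\min(|n|,|n+h|)$, then $\ell_n^2\asymp N(N+h)$. So Cauchy--Schwarz and the Rankin--Selberg bound $\sum_{n\le N}C_j(n)^2\ll N$ give, uniformly in $h$,
\begin{equation}\label{RS}
\sum_{\ell_n\le Y}|a(n)|\ll Y.
\end{equation}

\section{\large\bf Overview of the proofs}

We integrate the $h$-th Fourier coefficient of $\overline{\Phi_1}\Phi_2$ against an $I$-Bessel function. In effect this replaces Selberg's Poincar\'e series, used in \cite{GHH}, by Niebur's \cite{N}. The resulting function $Z_h(s)$ is a Maass form analogue of the series in \cite{G}. Its spectral side is a resolvent, as in the work of Goldfeld and Sarnak \cite{GS} on Kloosterman sums, and it has an exact functional equation (\S\ref{specside}). Its size is controlled by short-interval moments of central values, for which we use theorems of Blomer, Jana and Nelson \cite{BJN} and of Dasgupta, Leung and Young \cite{DLY} (\S\ref{specexp}).

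The weight on the geometric side satisfies a second order differential equation, which lets us approximate it uniformly in $s$ (\S\ref{kernel}). As a result, $Z_h$ is close to a general Dirichlet series $D_h$, whose terms nearly agree with those of $L_h$ once $\ell_n>h\sqrt T$ (\S\ref{geom}). A Fourier transform then converts local mean squares of $D_h$ into pointwise bounds for $L_h$. Theorem \ref{poles} is proved by counting zeros. Theorem \ref{shift} uses, in addition, the Kirillov model method of Motohashi and of Blomer and Harcos \cite{BH}.

\section{\large\bf The kernel $Q_s$}\label{kernel}

\begin{definition}{\bf (The functions $Q_s$ and $Q_s^\flat$)}
For $\sigma>0$ and real $\xi\ne\pm1$, put $\omega=|\xi^2-1|^{1/2}$ and
$$Q_s(\xi)=\frac{g(s)}{2^s\sqrt\pi}\int_0^\infty I_\nu(2y)K_{i\fr_1}(|\xi-1|y)K_{i\fr_2}(|\xi+1|y)\,\frac{dy}{\sqrt y}.$$
Let $Q_s^\flat(\xi)=0$ for $|\xi|<1$. For $|\xi|=\cosh u$ with $u>0$, let
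$$Q_s^\flat(\xi)=2^\nu e^{-\nu u}\omega^{-1/2}=\omega^{-s}(1-e^{-2u})^\nu.$$
\end{definition}

The integral converges absolutely, because $|\xi-1|+|\xi+1|\ge2$ and
\begin{equation}\label{bessel}
e^{-2y}I_\nu(2y)\ll_s\min(y^{\sigma-\frac12},y^{-\frac12}),\qquad e^pK_{i\fr_j}(p)\ll(1+|p|)^{-\frac12}\quad(|\arg p|\le\pi).
\end{equation}

\begin{lemma}\label{fixeds}
Fix $s$ with $\sigma>0$. Then $|\xi|^sQ_s(\xi)$ is a smooth function of $1/\xi\in[-\frac12,\frac12]$, with value $1$ at $0$. For $|\xi|\le2$ and $j\ge0$ we have $Q_s^{(j)}(\xi)\ll_j\big||\xi|-1\big|^{-j}$.
\end{lemma}

\begin{proof}
With $\eta=1/\xi$, a change of variable gives
$$|\xi|^sQ_s(\xi)=\frac{g(s)}{2^s\sqrt\pi}\int_0^\infty|\eta|^{-\nu}I_\nu(2|\eta|y)\,K_{i\fr_1}((1-\eta)y)K_{i\fr_2}((1+\eta)y)\,\frac{dy}{\sqrt y}.$$
Here $|\eta|^{-\nu}I_\nu(2|\eta|y)$ is a power series in $\eta^2$ with constant term $y^\nu/\Gamma(s+\frac12)$. All $\eta$-derivatives of the integrand are $O(y^{\sigma-1}e^{-y/2})$. The first claim now follows from \eqref{KK}.

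For the second, write the product of Bessel functions as the product of the three expressions in \eqref{bessel} and $e^{-2y\max(|\xi|-1,0)}$. By Cauchy's estimate, $(p\partial_p)^j(e^pK_{i\fr}(p))\ll(1+p)^{-1/2}$ for $p>0$ and $\fr=\fr_1,\fr_2$. So the $j$-th derivative of the integrand is $\ll\big||\xi|-1\big|^{-j}\min(y^{\sigma-1},y^{-3/2})$.
\end{proof}

\begin{lemma}\label{ode}
For $|\xi|>1$ we have $\mathcal DQ_s=s(s-1)Q_s$, where
$$\mathcal D=\partial_\xi(\xi^2-1)\partial_\xi+\frac{2\fr_1^2}{\xi-1}-\frac{2\fr_2^2}{\xi+1}.$$
\end{lemma}

\begin{proof}
Put $p=|\xi-1|y$, $q=|\xi+1|y$, $k=K_{i\fr_1}(p)K_{i\fr_2}(q)$, and $\vartheta_x=x\partial_x$. Then $\vartheta_y=\vartheta_p+\vartheta_q$ and $\partial_\xi=\frac{\vartheta_p}{\xi-1}+\frac{\vartheta_q}{\xi+1}$, so
$$\partial_\xi(\xi^2-1)\partial_\xi\,k=\Big(\vartheta_y^2+\vartheta_y+\frac{2\vartheta_p^2}{\xi-1}-\frac{2\vartheta_q^2}{\xi+1}\Big)k.$$
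Bessel's equations $\vartheta_p^2k=(p^2-\fr_1^2)k$ and $\vartheta_q^2k=(q^2-\fr_2^2)k$ turn this into
$$\mathcal D(yk)=y^2(\partial_y^2-4)(yk).$$
Now $Q_s$ is a constant multiple of $\int_0^\infty f(y)\,yk\,dy/y^2$, where $f(y)=\sqrt yI_\nu(2y)$ satisfies $y^2(f''-4f)=s(s-1)f$. Integrate by parts twice. The boundary terms are $O(y^\sigma)$ at $0$ and decay exponentially at $\infty$.
\end{proof}

\begin{proposition}\label{approx}{\bf (Uniform approximation of $Q_s$)}
For $\ep\le\sigma\le2$,
$$Q_s(\xi)-Q_s^\flat(\xi)\ll\begin{cases}T^{-1}\omega^{-1-\sigma},&|\xi|\ge\sqrt2,\\T^{-\frac12+\ep}\omega^{-1},&|\xi|\le\sqrt2.\end{cases}$$
\end{proposition}

\begin{proof}
Changing the sign of $\xi$ interchanges $\fr_1$ and $\fr_2$, so we may assume $\xi\ge0$.

\step{Case 1: $\xi=\cosh u$ with $u\ge1/T$.}
Let $m(u)=Q_s/Q_s^\flat$. Lemma \ref{ode} becomes
$$m''-2\nu m'=Vm,\qquad V(u)=-\frac1{4\sinh^2u}-\frac{2\fr_1^2}{\cosh u-1}+\frac{2\fr_2^2}{\cosh u+1}.$$
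By Lemma \ref{fixeds}, $m-1$ and $m'$ are $O_s(e^{-u})$ as $u\to\infty$. Since $\Re(2\nu)>-1$, integration gives
$$m'(u)=-\int_u^\infty e^{-2\nu(v-u)}V(v)m(v)\,dv,\qquad m(u)=1+\int_u^\infty\frac{1-e^{-2\nu(v-u)}}{2\nu}V(v)m(v)\,dv.$$
The last fraction is $O(T^{-1}e^{(1-\ep)(v-u)})$, and $\int_u^\infty e^{(1-\ep)(v-u)}|V(v)|\,dv\ll\omega^{-1}$. Gronwall's inequality gives $m\ll1$ for $u\ge1/T$, and hence
$$m-1\ll(T\omega)^{-1},\qquad m'\ll\omega^{-1}.$$
This suffices, since $Q_s^\flat\ll\omega^{-\sigma}$ for $\omega\ge1$ and $Q_s^\flat\ll\omega^{-1/2}\le T^{1/2}$ for $1/T\le\omega\le1$.

\step{Case 2: $\xi=\cosh u$ with $0<u\le1/T$.}
In the variable $v=\log\tanh(u/2)$ we have $\partial_v=\omega\partial_u$, and Lemma \ref{ode} reads
$$\partial_v^2Q_s+4\fr_1^2Q_s=\big(s(s-1)\omega^2-2(\fr_1^2-\fr_2^2)(\xi-1)\big)Q_s.$$
So the energy $|\partial_vQ_s|^2+4\fr_1^2|Q_s|^2$ has logarithmic derivative $O(T^2u^2)$, whose integral over $0<u\le1/T$ with respect to $v$ is $O(1)$. By Case 1 the energy is $O(T)$ at $u=1/T$. Therefore $Q_s\ll T^{1/2}$. Both $T^{1/2}$ and $Q_s^\flat\ll\omega^{-1/2}$ are $O(T^{-1/2}\omega^{-1})$ in this range.

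\step{Case 3: $0\le\xi<1$.}
Let $G(y)=\sqrt y\,e^{2y}K_{i\fr_1}((1-\xi)y)K_{i\fr_2}((1+\xi)y)$. By \eqref{bessel},
$$G(y)\ll\omega^{-1}\min(|y|^{1/2},|y|^{-1/2})\qquad(|\arg y|\le\pi).$$
Rotating the path to $\arg y=\pm\pi$ shows that $\widetilde G(w)=\int_0^\infty G(y)y^{w-1}dy\ll\omega^{-1}e^{-\pi|\Im w|}$ for $|\Re w|\le\frac12-\frac\ep4$. By Mellin inversion and \eqref{MI},
$$Q_s(\xi)=\frac{g(s)}{2^s\pi}\cdot\frac1{2\pi i}\int_{(-\frac12+\frac\ep2)}\widetilde G(w)\,\frac{4^w\Gamma(\nu-w)\Gamma(\frac12+w)}{\Gamma(\nu+w+1)}\,dw.$$
Move the line to $\Re w=c$, where $c\in\{\frac12-\frac\ep2,\frac12-\frac\ep4\}$ is chosen with $|c-\Re\nu|\ge\frac\ep8$. On this line the gamma quotient is $\ll T^{-1-2c}(1+|w|)^{O(1)}e^{\pi|\Im w|/2}$, so the integral is $O(T^{-2+\ep}\omega^{-1})$. The only pole that may be crossed is $w=\nu$, with residue $\ll|\widetilde G(\nu)\Gamma(s)/\Gamma(2s)|\ll\omega^{-1}e^{-T}$. Multiplying by $g(s)\ll T^{3/2}$ completes the proof.
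\end{proof}

\section{\large\bf The spectral expansion of $\overline{\Phi_1}\Phi_2$}\label{specexp}

Let $F=\overline{\Phi_1}\Phi_2$ and $F_h(y)=\int_0^1F(x+iy)e^{-2\pi ihx}dx$. Put
$$\zeta^*(w)=\pi^{-w/2}\Gamma(\tfrac w2)\zeta(w),\qquad\Lambda(w)=\pi^{-2w}\mathcal G(w)L(w,\Phi_1\times\Phi_2).$$
If $\delta=1$, then $\Lambda(w)=\Lambda(1-w)$. The Eisenstein series $E(z,w)$ has $h$-th coefficient $2h^{w-\frac12}\sigma_{1-2w}(h)/\zeta^*(2w)$. By unfolding and \eqref{KK}, the integral of $F\,E(*,w)$ over the modular surface is $\delta\Lambda(w)/(4\zeta^*(2w))$. Since $F$ and its derivatives decay rapidly, the spectral theorem \cite[Theorem 7.3]{Iw} gives
\begin{equation}\label{expansion}
F_h(y)=\sqrt y\int_0^\infty K_{ir}(2\pi hy)\,d\mu_h(r).
\end{equation}
Here $\mu_h$ is the sum of the point masses $c_k(h)\langle F,\phi_k\rangle$ at $r_k$ and the measure $\frac1{2\pi}\fe_h(\frac12+ir)\,dr$, where
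$$\fe_h(w)=\frac\delta2\cdot\frac{h^{w-\frac12}\sigma_{1-2w}(h)\Lambda(w)}{\zeta^*(2w)\zeta^*(2-2w)}=\fe_h(1-w).$$
The function $\fe_h$ is holomorphic near the critical line and vanishes at $\frac12$. The convexity bound and the standard lower bound for $\zeta(1+2ir)$ give
\begin{equation}\label{eis}
\fe_h(\tfrac12+ir)\ll h^\ep(1+r)^{-1+\ep}|L(\tfrac12+ir,\Phi_1\times\Phi_2)|\ll h^\ep(1+r)^{2\ep}.
\end{equation}

For an integer $R\ge1$ write $k\sim R$ if $R-1\le r_k<R$. Let $\lambda_k(n)$ be the Hecke eigenvalues of $\phi_k$, and let $\mathcal L_k=L(\frac12,\Phi_1\times\Phi_2\times\phi_k)\ge0$. We need the following results.

\begin{proposition}{\bf (Known estimates)} We have
\begin{gather}
|c_k(h)\langle F,\phi_k\rangle|\ll r_k^{-1+\ep}|\lambda_k(h)|\,\mathcal L_k^{1/2},\label{watson}\\
\sum_{k\sim R}\lambda_k(n)^2\ll(nR)^\ep(R+\sqrt n),\qquad\sum_{k\sim R}L(\tfrac12,\phi_k)^2\ll R^{1+\ep},\label{kuz}\\
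\sum_{R\le r_k\le R+R^{1/3}}\mathcal L_k+\int_R^{R+R^{1/3}}|L(\tfrac12+ir,\Phi_1\times\Phi_2)|^2\,dr\ll R^{\frac43+\ep},\label{bjn}\\
\sum_{R\le r_k\le R+R^{1/7}}|L(\tfrac12,{\rm sym}^2\Phi_1\times\phi_k)|\ll R^{\frac87+\ep}.\label{dly}
\end{gather}
\end{proposition}

\begin{proof}
We have $|c_k(1)|^2e^{-\pi r_k}\asymp L(1,{\rm sym}^2\phi_k)^{-1}=r_k^{o(1)}$; see \cite{HL} and \cite[\S2]{BH}. Watson's formula \cite{W} and Stirling's formula give $|\langle F,\phi_k\rangle|^2\ll r_k^{-2+\ep}e^{-\pi r_k}\mathcal L_k$, and hence \eqref{watson}. The first bound in \eqref{kuz} follows by differencing Kuznetsov's formula \cite{Ku}
$$\sum_{r_k\le R}\frac{|c_k(n)|^2}{\cosh\pi r_k}=\frac{R^2}{\pi^2}+O\big((nR)^\ep(R+\sqrt n)\big).$$
The second follows by H\"older's inequality from the same bound for the third moment \cite{Iv}. The bound \eqref{bjn} is \cite[Theorems 1 and 2]{BJN}. The bound \eqref{dly} is \cite[Corollary 1.4]{DLY}, which builds on \cite{LNQ}; the central values in it are nonnegative by \cite{La}.
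\end{proof}

Only the exponent $\frac47$ depends on \eqref{dly}. Define the mass of a unit window by
$$M_h(R)=\sum_{k\sim R}|c_k(h)\langle F,\phi_k\rangle|+\int_{R-1}^R|\fe_h(\tfrac12+ir)|\,dr.$$
Given $h$ and $T$, let $b=\frac47$ if $\Phi_1=\Phi_2$ and $h\le T$, and let $b=\frac23$ otherwise.

\begin{lemma}\label{mass}
For $T\ge2$ and $\Delta\ge1$,
$$\sum_{|R-T|\le\Delta}M_h(R)^2\ll(hT\Delta)^\ep\Big(1+\frac{\sqrt h}T\Big)\big(\Delta+T^{2b-1}\big).$$
\end{lemma}

\begin{proof}
By \eqref{eis}, \eqref{watson}, \eqref{kuz} and Cauchy--Schwarz,
$$M_h(R)^2\ll(hR)^\ep\Big(1+\frac{R+\sqrt h}{R^2}\sum_{k\sim R}\mathcal L_k\Big).$$
If $\Delta\le T/2$, cover the range by $O(1+\Delta T^{-1/3})$ windows and apply \eqref{bjn}. If $\Delta>T/2$, each dyadic block with $R\le3\Delta$ contributes $\ll(h\Delta)^\ep(\Delta+\sqrt h)$. This proves the claim for $b=\frac23$.

If $\Phi_1=\Phi_2$, then $\mathcal L_k=L(\frac12,\phi_k)L(\frac12,{\rm sym}^2\Phi_1\times\phi_k)$. From $\lambda_k(h)^2=\sum_{d\mid h}\lambda_k(d^2)$ and \eqref{kuz} we get $\sum_{k\sim R}\lambda_k(h)^4\ll(hR)^\ep(R+h)$. H\"older's inequality with exponents $4,4,2$ gives
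$$M_h(R)^2\ll(hR)^\ep\Big(1+\frac{\sqrt{R(R+h)}}{R^2}\sum_{k\sim R}|L(\tfrac12,{\rm sym}^2\Phi_1\times\phi_k)|\Big).$$
For $h\le T$ we conclude as before, using \eqref{dly}. When $\Delta>T/2$, each dyadic block now contributes $\ll\Delta^{1+\ep}$.
\end{proof}

Since $M_h(R)\ll h^{\theta+\ep}M_1(R)$, the lemma with $h=1$ also gives
\begin{equation}\label{total}
\sum_{R\le V}M_h(R)\ll h^{\theta+\ep}V^{1+\ep}.
\end{equation}

\section{\large\bf The spectral side}\label{specside}

\begin{definition}{\bf (The functions $Z_h$ and $Z_h^*$)} Put
\begin{align*}
Z_h(s)&=h^{-\nu}g(s)\int_0^\infty F_h(y)I_\nu(2\pi hy)\,y^{-3/2}\,dy&&(\sigma>1),\\
Z_h^*(s)&=h^{-\nu}g(s)\int_0^\infty\frac{d\mu_h(r)}{\nu^2+r^2}&&(\sigma\ne\tfrac12).
\end{align*}
\end{definition}

The second integral converges absolutely by \eqref{total}. For $\ep\le\sigma\le2$ with $|\sigma-\frac12|\ge\ep$, factoring $\nu^2+r^2$ gives
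\begin{equation}\label{Zbound}
Z_h^*(s)\ll h^{\frac12-\sigma}T^{\frac32}\sum_{R\ge1}\frac{M_h(R)}{(1+|R-T|)(R+T)}.
\end{equation}

\begin{proposition}\label{FE}{\bf (Continuation and functional equation)}
The function $Z_h$ continues meromorphically to $\mathbb C$. It equals $Z_h^*$ for $\sigma>\frac12$ and $Z_h^*+E_h$ for $\sigma<\frac12$, so that
\begin{equation}\label{fe}
Z_h(s)=h^{1-2s}\frac{g(s)}{g(1-s)}\,Z_h(1-s)+E_h(s).
\end{equation}
On the critical line it has at most simple poles, at the points $\frac12+ir$ with $r=\pm r_k$. The residue there is
\begin{equation}\label{res}
\frac{4\sqrt\pi\,h^{-ir}\,\Gamma(ir)\Gamma(\frac12+ir)}{\mathcal G(\frac12+ir)}\sum_{r_k=|r|}c_k(h)\langle\overline{\Phi_1}\Phi_2,\phi_k\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Re\nu>0$. The function $y(I_\nu'K_{ir}-I_\nu K_{ir}')$ has derivative $(\nu^2+r^2)I_\nu K_{ir}/y$. It tends to $0$ at $0$ and to $1$ at $\infty$. Hence
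$$\int_0^\infty I_\nu(y)K_{ir}(y)\,\frac{dy}y=\frac1{\nu^2+r^2}.$$
Shifting the path in $K_{ir}(y)=\frac12\int_{\mathbb R}e^{-y\cosh u+iru}du$ gives $|K_{ir}(y)|\le e^{-\alpha r}K_0(y\cos\alpha)$ for $0\le\alpha\le1$. With $\alpha=\min(1,y^{-1/2})$ we obtain
$$\int_0^\infty|I_\nu(y)K_{ir}(y)|\,\frac{dy}y\ll_se^{-r}+\int_1^\infty e^{-r/\sqrt y}\,\frac{dy}{y^2}\ll(1+r)^{-2}.$$
So by \eqref{total} we may insert \eqref{expansion} and interchange the integrals. This gives $Z_h=Z_h^*$ for $\sigma>1$.

The discrete part of $Z_h^*$ is meromorphic on $\mathbb C$ and has the residues \eqref{res}. For the continuous part, take any $V>0$. The integral over $r>V$ is holomorphic for $|t|<V$. By the symmetry of $\fe_h$, the rest is
$$\frac1{2\pi}\int_0^V\frac{\fe_h(\frac12+ir)}{\nu^2+r^2}\,dr=\frac1{2\nu}\cdot\frac1{2\pi i}\int_{\frac12-iV}^{\frac12+iV}\frac{\fe_h(w)}{s-w}\,dw.$$
The Cauchy integral on the right continues holomorphically from right to left across the segment, and acquires the additional term $\fe_h(s)$. Its continuation vanishes at $s=\frac12$, because $\fe_h(w)/(w-\frac12)$ is regular and odd about $\frac12$. So $s=\frac12$ is not a pole. Finally, the definitions give
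\begin{equation}\label{Ee}
h^{-\nu}g(s)\,\frac{\fe_h(s)}{2\nu}=E_h(s),
\end{equation}
and \eqref{fe} follows because $\nu^2$ is invariant under $s\mapsto1-s$.
\end{proof}

\section{\large\bf The geometric side}\label{geom}

The Fourier expansions of $\Phi_1$ and $\Phi_2$ give
$$F_h(y)=y\sum_{n\ne0,-h}a(n)K_{i\fr_1}(2\pi|n|y)K_{i\fr_2}(2\pi|n+h|y).$$
For $\sigma>1$ we may integrate term by term, by \eqref{RS} and the proof of Lemma \ref{fixeds}. Replacing $y$ by $y/(\pi h)$ gives
\begin{equation}\label{Zgeom}
Z_h(s)=(2/h)^s\sum_{n\ne0,-h}a(n)Q_s(\xi_n).
\end{equation}

\begin{definition}{\bf (The Dirichlet series $D_h$)}
If $|\xi_n|>1$, write $|\xi_n|=\cosh u_n$ with $u_n>0$, and put $y_n=\frac h4e^{u_n}$. For $\sigma>1$ let
$$D_h(s)=(2/h)^s\sum_{n\ne0,-h}a(n)Q_s^\flat(\xi_n)=\sum_{|\xi_n|>1}a(n)\,\ell_n^{-1/2}y_n^{-\nu}.$$
\end{definition}

Note that $\ell_n=y_n(1-e^{-2u_n})$ and $y_n\asymp h+\ell_n$.

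\begin{proposition}\label{compare}{\bf (Relating $Z_h$ and $D_h$ to $L_h$)}
The differences $Z_h-D_h$ and $L_h-D_h$ are holomorphic for $\sigma>0$. For $\ep\le\sigma\le1+\ep$,
$$Z_h(s)-D_h(s)\ll h^{1-\sigma+\ep}T^{-\frac12+\ep},\qquad L_h(s)-D_h(s)\ll(h\sqrt T)^{1-\sigma+2\ep}.$$
\end{proposition}

\begin{proof}
By \eqref{Zgeom} and Proposition \ref{approx}, the series for $Z_h-D_h$ is majorized by
$$h^{-\sigma}T^{-\frac12+\ep}\sum_n|a(n)|\min\big(h/\ell_n,(h/\ell_n)^{1+\sigma}\big).$$
By \eqref{RS} the sum is $O(h\log2h)$.

In $L_h-D_h$, we bound the terms of each series with $\ell_n\le h\sqrt T$ by \eqref{RS}. For the other $n$, the two terms differ by
$$a(n)\ell_n^{-s}\big(1-(1-e^{-2u_n})^\nu\big)\ll|a(n)|\,Th^2\ell_n^{-\sigma-2},$$
and \eqref{RS} applies again. Both series of differences converge locally uniformly.
\end{proof}

In particular, $D_h$ and $L_h$ are holomorphic for $\sigma>\frac12$, and of polynomial growth for $\frac12+\ep\le\sigma\le2$.

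\begin{proposition}\label{local}{\bf (Local mean square of $D_h$)}
Fix $\frac12<\sigma<1$. For $1\le\Delta\le T$,
$$\int_{\mathbb R}\frac{|D_h(s+iv)|^2}{(1+|v|/\Delta)^4}\,dv\ll(hT)^\ep\big(T\Delta+T^{2b}+h\big).$$
\end{proposition}

\begin{proof}
Let $Y\ge\Delta$ and $B=T+Y$. For $|v|\le Y$ put $T'=2+|t+v|\le B$. Since
$$\sum_R\frac1{(1+|R-T'|)(R+T')}\ll\frac{\log T'}{T'},$$
Cauchy--Schwarz in \eqref{Zbound} gives
\begin{equation}\label{CS}
|Z_h(s+iv)|^2\ll T'^{\,2}\log T'\sum_R\frac{M_h(R)^2}{(1+|R-T'|)(R+T')}.
\end{equation}
We use $T'^2/(R+T')\le B^2/(R+B)$ and integrate over $v$. We then split dyadically in $|R-T|/Y$ and apply Lemma \ref{mass}:
\begin{align*}
\int_{-Y}^Y|Z_h(s+iv)|^2\,dv&\ll B^{1+\ep}\sum_R\frac{M_h(R)^2}{(1+|R-T|/Y)(1+R/B)}\\
&\ll(hB)^\ep B\Big(1+\frac{\sqrt h}T\Big)\big(Y+T^{2b-1}\big).
\end{align*}
With $x=\Delta+T^{2b-1}\le2T$, this is $\ll(hT)^\ep(Y/\Delta)^3(T+\sqrt h)x$. Moreover $\sqrt h\,x\le h+x^2\ll h+Tx$. By Proposition \ref{compare}, the integral of $|Z_h-D_h|^2$ over the same range is $O(h(hB)^\ep)$. Summing over $Y=2^j\Delta$, $j\ge0$, with weights $2^{-4j}$ proves the claim.
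\end{proof}

\section{\large\bf Proof of Theorem \ref{main}}

The assertions about continuation, poles and residues follow from Propositions \ref{FE} and \ref{compare}. Put $\fq=T^{2\beta}+(hT)^{2/3}+h$ and fix a small $\eta>0$.

\step{Step 1: The line $\sigma=\frac12+2\eta$.}
Let $1\le X\le\sqrt T$ and $\Delta=T/X^2$. Let $\chi:\mathbb R\to[0,1]$ be a translate of a fixed smooth function, with $\chi(u)=0$ for $u\le1+\log X$ and $\chi(u)=1$ for $u\ge2+\log X$. Define
$$\mathcal T(s)=\sum_{|\xi_n|>1}a(n)\chi(u_n)\ell_n^{-s}.$$
Then $L_h-\mathcal T$ is a finite sum over $\ell_n\ll hX$. By \eqref{RS} it is $O(\sqrt{hX})$ on our line.

Put $k_s(u)=\chi(u)(1-e^{-2u})^{-\nu}$, and $\widehat k_s(z)=\int k_s(u)e^{zu}du$ for $\Re z<0$. The $n$-th term of $\mathcal T$ is $k_s(u_n)$ times that of $D_h$. Fourier inversion therefore gives, for $\sigma>1+\eta$,
\begin{equation}\label{tail}
\mathcal T(s)=\frac1{2\pi i}\int_{(-\eta)}\widehat k_s(z)\,(h/4)^zD_h(s+z)\,dz.
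\end{equation}
The function $\widehat k_s$ decays rapidly on the line of integration. So, with $X$ held fixed, \eqref{tail} persists for $\sigma>\frac12+\eta$ by analytic continuation.

On the support of $\chi$ we have $|\nu|e^{-2u}\ll\Delta$, so $k_s^{(j)}\ll\Delta^j$ for $j\le2$. Plancherel's theorem, applied to $k_s(u)e^{-\eta u}$, gives
$$\int_{\mathbb R}|\widehat k_s(-\eta+iv)|^2(1+|v|/\Delta)^4\,dv\ll1.$$
By Cauchy--Schwarz in \eqref{tail} and Proposition \ref{local},
$$|L_h(s)|^2\ll(hT)^\ep\big(hX+T^2X^{-2}+T^{2b}\big).$$
Choose $X=\sqrt T$ if $h\le\sqrt T$, $X=(T^2/h)^{1/3}$ if $\sqrt T<h\le T^2$, and $X=1$ if $h>T^2$. In each case $hX+T^2X^{-2}\ll\fq$. Also $T^{2b}\le\fq$, since $b\ne\beta$ only when $h>T$, and then $T^{4/3}<(hT)^{2/3}$. Thus $L_h(s)\ll\fq^{\frac12+\ep}$ on this line.

\step{Step 2: The right half of the strip.}
On $\sigma=1+2\eta$ we have $L_h(s)\ll1$ by \eqref{RS}. Replacing $t$ by $t+v$ increases $\fq$ by at most a factor $(1+|v|)^2$. The three lines theorem, applied to $w\mapsto L_h(w)e^{(w-s)^2}$, gives $L_h(s)\ll\fq^{1-\sigma+2\eta+\ep}$ between the two lines. Taking $\eta$ small proves \eqref{right}.

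\step{Step 3: The left half of the strip.}
Let $\ep\le\sigma\le\frac12-\ep$. Since $(hT)^{2/3}=(h\sqrt T)^{2/3}T^{1/3}\le h\sqrt T+T$, Step 2 and Proposition \ref{compare} give
$$Z_h(1-s)\ll(hT)^\ep\big(T^{2\beta}+h\sqrt T\big)^\sigma.$$
As $|g(s)|\asymp|g(1-s)|$, the functional equation \eqref{fe} yields
$$Z_h(s)-E_h(s)\ll(hT)^\ep\big(h^{1-2\sigma}T^{2\beta\sigma}+h^{1-\sigma}T^{\sigma/2}\big).$$
Adding the bound for $L_h-Z_h$ from Proposition \ref{compare} proves \eqref{left}.\qed

\section{\large\bf Proof of Theorem \ref{poles}}

Since $\sigma_z(p^j)=(p^{(j+1)z}-1)/(p^z-1)$, the factor $\sigma_{1-2s}(h)$ can vanish only on $\sigma=\frac12$. The gamma factors in $E_h$ and $\zeta(2-2s)$ are finite and nonzero for $0<\sigma<\frac12$. By Theorem \ref{main}, the poles of $L_h$ in this strip are therefore exactly those of $L(s,\Phi_1\times\Phi_2)/\zeta(2s)$, with the same orders.

We apply the Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK}. The function $\Lambda$ has degree $4$ and conductor $1$, so it has $\frac{4U}\pi\log\frac U{2\pi e}+O(\log U)$ zeros with $|t|\le U$. They are symmetric under $s\mapsto1-\bar s$, so at most half of them have $\sigma<\frac12$. On the other hand, $\zeta(2s)$ has $\frac{2U}\pi\log\frac{2U}{2\pi e}+O(\log U)$ zeros with $0<\sigma<\frac12$ and $|t|\le U$. The number of poles is thus at least
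$$\frac{2U}\pi\Big(\log\frac{2U}{2\pi e}-\log\frac U{2\pi e}\Big)+O(\log U)=\frac{2\log2}\pi\,U+O(\log U).$$
This proves the theorem.\qed

\section{\large\bf Proof of Theorem \ref{shift}}

\begin{lemma}\label{kirillov}
Let $N\gg1$, and let $I$ be an interval of length $\asymp N$ at distance $\asymp N$ from $\{0,-h\}$. If $W$ is smooth and supported in $I$, with $W^{(j)}\ll_jN^{-j}$, then
$$\sum_na(n)W(n)\ll(N+h)\,h^{\theta-\frac12+\ep}.$$
\end{lemma}

\begin{proof}
We adapt the argument of \cite{BH} to the case where $N$ may be much smaller than $h$. The following facts are in \cite[\S\S2--4]{BH}. Write $g_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.

(a) Each $V\in C_c^\infty(\mathbb R^\times)$ is the Kirillov function of a smooth vector $v$ in the representation of ${\rm PGL}(2,\mathbb R)$ generated by $\Phi_j$, and
$$v(g_x)=\sum_{m\ne0}C_j(|m|)|m|^{-1/2}V(m)e^{2\pi imx}.$$
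We have $\|v\|_2\asymp\|V\|$, the latter norm being that of $L^2(dy/|y|)$. Also $\|v\|_\infty\ll1$ when $V$ lies in a bounded subset of $C_c^\infty(\mathbb R^\times)$. Dilating $V$ translates $v$ on the right, and so preserves $\|v\|_\infty$.

(b) The standard basis $\mathsf H,\mathsf R,\mathsf L$ of the Lie algebra acts on $V$ by $2y\partial_y$, $2\pi iy$ and $(2\pi i)^{-1}(y\partial_y^2+c/y)$, where $c$ depends only on the representation. The Casimir element is $\mathsf C=\mathsf H^2+2\mathsf{RL}+2\mathsf{LR}$.

(c) If $f$ is a product of two vectors as in (a), then
$$\int_0^1f(g_x)e^{-2\pi ihx}\,dx=h^{-1/2}\int\lambda_\tau(h)V_\tau(h)\,d\tau.$$
Here $\tau$ runs over the nontrivial automorphic spectrum of level one, and $V_\tau$ is the Kirillov function of the $\tau$-component of $f$. Let $\mathsf C_\tau$ be the absolute value of the Casimir eigenvalue. For $\mathsf D$ in the enveloping algebra, $\int(1+\mathsf C_\tau)^{-\ep}\|\mathsf DV_\tau\|^2d\tau\ll\|\mathsf Df\|_2^2$. For $P\ge1$, the set where $\mathsf C_\tau\le P$ has measure $O(P)$.

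Put $Y=N+h$ and $P=Y/N\ll h$. Using the symmetry $n\mapsto-h-n$, which interchanges the two forms, we may assume that $|x|\asymp N$ and $|x+h|\asymp Y$ on $I$. Choose $W_0$ of the same type as $W$, supported in a slightly larger interval and equal to $1$ on $I$. Let $f=v_1v_2$, where
$$V_1(y)=|y/N|^{1/2}W(-y),\qquad V_2(y)=|y/Y|^{1/2}W_0(y-h).$$
The Fourier coefficient in (c) is then $\pm(NY)^{-1/2}\sum_na(n)W(n)$.

Say that a function is of type $i$ if it is supported in the support of $V_i$ and has $j$-th derivative $O_j(N^{-j})$ for all $j$. By (a), vectors of type $1$ have sup norm $O(1)$, and vectors of type $2$ have $L^2$ norm $O(P^{-1/2})$. By (b), the operators $\mathsf H$, $\mathsf R/N$, $N\mathsf L$ preserve type $1$, while $\mathsf H/P$, $\mathsf R/Y$, $N^2\mathsf L/Y$ preserve type $2$. Since
$$\mathsf Cf=(\mathsf Cv_1)v_2+v_1\mathsf Cv_2+2\mathsf Hv_1\,\mathsf Hv_2+4\mathsf Rv_1\,\mathsf Lv_2+4\mathsf Lv_1\,\mathsf Rv_2,$$
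we get $\|\mathsf H^i\mathsf C^jf\|_2\ll P^{i+j-\frac12}$ for $i,j\in\{0,1\}$. The Sobolev inequality $|V_\tau(h)|^2\ll P\|V_\tau\|^2+P^{-1}\|\mathsf HV_\tau\|^2$ and (c) now give
$$\int(1+\mathsf C_\tau)^{-\ep}(1+\mathsf C_\tau/P)^2\,|V_\tau(h)|^2\,d\tau\ll1.$$
By Cauchy--Schwarz, $\int|V_\tau(h)|\,d\tau\ll P^{\frac12+\ep}$. The lemma follows, since $\lambda_\tau(h)\ll h^{\theta+\ep}$ and $(NYP)^{1/2}=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
By Proposition \ref{FE}, \eqref{Zgeom} and analytic continuation,
$$L_h^*(s)=Z_h^*(s)+(2/h)^s\sum_{n\ne0,-h}a(n)\big(|\xi_n^2-1|^{-s/2}-Q_s(\xi_n)\big).$$
The first term is $O(h^{\frac12+\theta-\sigma+\ep})$ by \eqref{total}. We split the second by a smooth partition of unity into intervals as in Lemma \ref{kirillov}, with $O(1)$ intervals for each dyadic $N\gg1$. By Lemma \ref{fixeds}, the weight on such an interval, including $(2/h)^s$, has the form $(Nh)^{-\sigma/2}W(n)$ if $N\le h$, and $hN^{-\sigma-1}W(n)$ if $N>h$.

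By Lemma \ref{kirillov}, a piece with $N>h$ is $O(h^{\frac12+\theta+\ep}N^{-\sigma})$. These pieces sum to $O(h^{\frac12+\theta-\sigma+\ep})$. For $N\le h$ we also have $\sum|a(n)W(n)|\ll Nh^{\theta+\ep}$, by the Kim--Sarnak and Rankin--Selberg bounds. So such a piece is
$$\ll h^{\theta+\ep}(Nh)^{-\sigma/2}\min(N,\sqrt h)\le h^{\frac12+\theta-\frac34\sigma+\ep}.$$
There are $O(\log2h)$ of them, which proves the first assertion.

For $\sigma<\frac12$, each local factor of $\sigma_{2s-1}(h)$ has modulus between two positive constants depending on $s$. Hence $|\sigma_{1-2s}(h)|=h^{1-2\sigma}|\sigma_{2s-1}(h)|=h^{1-2\sigma+o(1)}$. Finally, $1-2\sigma>\frac12+\theta-\frac34\sigma$ precisely when $\sigma<\frac5{16}$.
\end{proof}

\section{\large\bf Proof of Theorem \ref{mean}}

We use the mean value theorem of Montgomery and Vaughan \cite{MV}: if $d_n$ is the distance from the real number $x_n$ to the other $x_m$, then
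\begin{equation}\label{mv}
\int_U^{2U}\Big|\sum_n\alpha_ne^{-itx_n}\Big|^2dt\ll\sum_n|\alpha_n|^2(U+d_n^{-1}).
\end{equation}
We also use $\sum_{n\le N}C_j(n)^4\ll N^{1+\ep}$, which follows from Rankin--Selberg theory for the symmetric square lift \cite{GJ}.

\step{Step 1: Proof of (i).}
Here $h$ is fixed, so $\sum_{|n|\le N}|a(n)|^2\ll N^{1+\ep}$. In each of the ranges $n>0$ and $n<-h$, both $\log\ell_n$ and $\log y_n$ have spacing $\gg1/|n|$. For $\sigma>\frac12+\ep$ and $Y\ge1$, Mellin inversion gives
$$D_h(s)=\sum_{|\xi_n|>1}a(n)\ell_n^{-1/2}y_n^{-\nu}e^{-y_n/Y}-\frac1{2\pi i}\int_{(\frac12+\ep-\sigma)}D_h(s+z)\Gamma(z)Y^z\,dz.$$
Apply \eqref{mv} to the sum, and Proposition \ref{local} with $t=\Delta=U$ to the integral. With $Y=U^2$ this gives
$$\int_U^{2U}|D_h(s)|^2dt\ll U^\ep\big(U+Y^{2-2\sigma}+U^2Y^{1-2\sigma}\big)\ll U^\ep\big(U+U^{4-4\sigma}\big).$$
Since $Z_h-D_h\ll1$, the same bound holds for $Z_h$. By \eqref{fe}, on either side of the critical line,
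$$\int_U^{2U}|Z_h^*(s)|^2dt\ll U^{1+\ep}\big(1+U^{1-|4\sigma-2|}\big).$$

As $L_h^*=Z_h^*+(L_h-D_h)+O(1)$, it remains to treat $L_h-D_h$. By \eqref{mv}, the terms of either series with $|n|\le h+\sqrt U$ contribute $\ll U^{1+\ep}(1+U^{\frac12-\sigma})$. For the other terms we expand
$$1-(1-e^{-2u_n})^\nu=-\sum_{j\ge1}\frac{(\nu/U)^j}{j!}\big(U\log(1-e^{-2u_n})\big)^j.$$
Here $\nu/U\ll1$ and $U\log(1-e^{-2u_n})\ll U/n^2\le1$. By Minkowski's inequality in $j$ and \eqref{mv}, these terms contribute
$$\ll\sum_{|n|>\sqrt U}|a(n)|^2|n|^{-2\sigma}(U/n^2)^2(U+|n|)\ll U^{\frac32-\sigma+\ep}.$$

\step{Step 2: The initial terms in (ii).}
Let $\mathcal T$ be as in \eqref{tail}, with $X=1$ and $\eta<\sigma-\frac12$ small. Then $L_h-\mathcal T$ is a sum over $|n|\ll U$. Cut it at $n=-h,-h/2,0$. On each part, $\log\ell_n$ has spacing $\gg(1+|2n+h|)/U^2$. Writing $m=n+h$, we get from \eqref{mv}
$$\sum_{U<h\le2U}\int_U^{2U}|L_h-\mathcal T|^2dt\ll\sum_{\substack{0<|m|,|n|\ll U\\m-n>U}}\frac{C_1(n)^2C_2(m)^2}{|mn|^\sigma}\cdot\frac{U^2}{1+|m+n|}\ll U^{3-2\sigma+\ep}.$$
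In the last step we used the Rankin--Selberg bound when $|m+n|>U/2$. Otherwise $|m|,|n|\asymp U$, and we used the fourth moment bound for each value of $m+n$.

\step{Step 3: The remaining terms in (ii).}
Let $f\in L^2(U,2U)$ have norm $1$, and put
$$\psi(u)=\chi(u)(1-e^{-2u})^{\frac12-\sigma}e^{-\eta u}\int_U^{2U}f(t)\big(\tfrac h2\sinh u\big)^{-it}dt.$$
Plancherel's theorem in the variable $\log\sinh u$ gives $\|\psi^{(j)}\|_2\ll U^j$ for $j\le2$. By \eqref{tail},
$$\int_U^{2U}f(t)\mathcal T(s)\,dt=\frac1{2\pi}\int_{\mathbb R}\Big(\int\psi(u)e^{ivu}du\Big)(h/4)^{-\eta+iv}D_h(\sigma-\eta+iv)\,dv.$$
So by Cauchy--Schwarz and duality,
\begin{equation}\label{dual}
\int_U^{2U}|\mathcal T(s)|^2dt\ll\int_{\mathbb R}\frac{|D_h(\sigma-\eta+iv)|^2}{(1+|v|/U)^4}\,dv.
\end{equation}
By Proposition \ref{compare}, replacing $D_h$ by $Z_h$ here costs $O(U^{2-2\sigma+2\eta+\ep})$ for each $h$.

To sum over $h$ we use the dual form of Jutila's spectral large sieve \cite{J2},
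$$\sum_{h\le2U}\Big|\sum_{k\sim R}\alpha_k\lambda_k(h)\Big|^2\ll(UR)^\ep(U+R)\sum_{k\sim R}|\alpha_k|^2.$$
Its analogue for a unit window of the continuous spectrum follows from Cauchy--Schwarz. Put
$$B(R)=\sum_{k\sim R}|c_k(1)\langle F,\phi_k\rangle|^2+\int_{R-1}^R|\fe_1(\tfrac12+ir)|^2dr.$$
By \eqref{eis}, \eqref{watson} and \eqref{bjn}, $\sum_{R\le V}B(R)\ll V^\ep$. We split $\mu_h$ into unit windows, apply Cauchy--Schwarz in $R$ as for \eqref{CS}, and use the large sieve in each window. With $T'=2+|v|$, this gives
$$\sum_{U<h\le2U}|Z_h(\sigma-\eta+iv)|^2\ll U^{1-2\sigma+2\eta}\,T'^{\,2}\log T'\sum_R\frac{(UR)^\ep(U+R)B(R)}{(1+|R-T'|)(R+T')}.$$
Now $T'^2(U+R)/(R+T')\le(U+T')^2$, and
$$\int_{\mathbb R}\frac{(U+T')^2\log T'}{(1+|v|/U)^4(1+|R-T'|)}\,dv\ll U^{2+\ep}(1+R/U)^{-1/2}.$$
Hence the sum of \eqref{dual} over $h$ is $O(U^{3-2\sigma+2\eta+\ep})$. Taking $\eta$ small and adding Step 2 proves (ii).\qed

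\section{\large\bf Proof of Theorem \ref{smooth}}

\step{Step 1: The asymptotic formula.}
The sum equals $\frac1{2\pi i}\int_{(1+\ep)}L_h(s)X^ss^{-\kappa-1}ds$. In the part coming from $L_h-Z_h$ we move the line to $\sigma=\ep$. By Proposition \ref{compare}, used with a smaller $\ep$, this part is $O(hX^\ep)$.

In the part coming from $Z_h=Z_h^*$ we insert the integral against $\mu_h$. Fix $0<\eta<\min(\kappa-\frac12,1)$. On the lines $\sigma=1+\ep$ and $\sigma=\ep$,
$$\int_{\mathbb R}\frac{|g(s)s^{-\kappa-1}|}{|\nu^2+r^2|}\,dt\ll(1+r)^{-1-\eta}.$$
By \eqref{total} we may therefore interchange the integrals, and then move the line to $\sigma=\ep$ for each $r>0$. The new integrals contribute $O(h^{\frac12+\theta+\ep}X^\ep)$ in total. The residues at $s=\frac12\pm ir$ are $O(X^{1/2}r^{-\frac12-\kappa})$ for $r\ge1$, and $O(X^{1/2}/r)$ for $r\le1$. By \eqref{total} and $\fe_h(\frac12)=0$, they are absolutely integrable against $\mu_h$, with total $O(h^{\theta+\ep}X^{1/2})$. The point masses give the sum over $\rho$. By \eqref{Ee}, the continuous part gives $\mathcal E_h(X)$.

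\step{Step 2: The size of $\mathcal E_h$.}
The Riemann--Lebesgue lemma gives $\mathcal E_h(X)=o(X^{1/2})$. Suppose that $\delta=1$ and $\mathcal E_h(X)\ll X^\alpha$ with $0<\alpha<\frac14$. For $\sigma>\frac12$,
$$\int_1^\infty\mathcal E_h(X)X^{-s-1}dX=\frac1{2\pi i}\int_{(\frac12)}\frac{E_h(w)w^{-\kappa-1}}{s-w}\,dw.$$
The left side is holomorphic for $\sigma>\alpha$. The continuation of the right side to $\sigma<\frac12$ is the same integral plus $E_h(s)s^{-\kappa-1}$. So every pole counted in Theorem \ref{poles} has $\sigma\le\alpha$. But by the Bohr--Landau theorem, $\zeta(2s)$ has only $o(U)$ zeros with $0<\sigma\le\alpha$ and $|t|\le U$. This contradicts Theorem \ref{poles}.\qed

\end{document}
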